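\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ff}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\UU}{\mathcal U}
\newcommand{\tK}{\widetilde K}
\newcommand{\tg}{\widetilde g}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{A short proof of the minimax rate in functional regression\\
for general exponential families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dou, Pollard and Zhou found the minimax rate for estimating the slope
function when the canonical parameter of an exponential family depends
linearly on a Gaussian process. This paper gives a short, self-contained
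proof of their result. The rate is attained by linear regression on
principal components followed by multiplication by one estimated scalar.
The analysis uses no likelihood approximation, no change of measure and
no expansion of sample eigenfunctions. It also removes the condition on
the spacing of eigenvalues, weakens the smoothness requirement from
$\beta>(\alpha+3)/2$ to $\beta>1/2$, and bounds the expected loss.
\end{abstract}

\noindent\emph{Keywords:} exponential families, functional regression,
minimax rates, spectral cut-off, Stein's identity.

\section{Introduction}\label{intro}

Estimating the slope function in a regression on curves is an ill-posed
inverse problem in which the operator to be inverted, the covariance of
the curves, must itself be estimated. Hall and Horowitz \cite{HH} found
the minimax rate for the linear model. Dou, Pollard and Zhou \cite{DPZ}
showed that, for Gaussian curves, the rate is unchanged when the response
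comes from a general exponential family.

Their upper bound is obtained by maximum likelihood on sample principal
components. Its proof combines an approximation to the maximum likelihood
estimator in growing dimension, two levels of truncation, changes of
measure, and expansions of sample eigenfunctions and eigenprojections.
The purpose of this paper is to show that all of these can be avoided.
For Gaussian curves, \emph{linear} regression estimates a positive
multiple of the slope. The multiplier is a smooth function of two numbers
that are easy to estimate. What remains is a linear problem, which yields
to one elementary operator inequality (Lemma~\ref{cutoff}).

The data are $n$ independent copies $(y_i,X_i)$ of a pair $(y,X)$. Here
$X$ is a Gaussian element of $L^2[0,1]$ with mean $\mu$ and covariance
operator $K$, and
\[
 y\mid X\sim Q_\lambda,\qquad \lambda=a+\inner XB,
\]
for a known exponential family $\{Q_\lambda\}$. All components of
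$f=(K,a,\mu,B)$ are unknown. The eigenvalues of $K$ are of order
$k^{-\alpha}$, and the coefficients of $B$ in the eigenbasis are
$O(k^{-\beta})$. Section~\ref{model} defines the parameter set $\ff$ of
\cite{DPZ} and a larger set $\GG$. The symbol $\PP_{n,f}$, or just $\PP$,
denotes both probability and expectation, and
\[
 \rho_n=n^{(1-2\beta)/(\alpha+2\beta)}.
\]

\begin{theorem}[Minimax upper bound]\label{upper}
In the setting of Section~\ref{model} there are estimators $\widehat B_n$,
constructed from the data and $(\psi,\alpha,\beta)$, and a finite
constant $C$ such that
\begin{equation}\label{risk}
 \sup_{f\in\GG}\PP_{n,f}\min\bigl(1,\norm{\widehat B_n-B}^2\bigr)
 \le C\rho_n\qquad\text{for all }n.
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] To each $\epsilon>0$ there corresponds a finite $C_\epsilon$
such that, for all large $n$,
\[
 \sup_{f\in\GG}\PP_{n,f}
 \bigl\{\norm{\widehat B_n-B}^2>C_\epsilon\rho_n\bigr\}<\epsilon .
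\]
\item[(ii)] The projection $\widehat B_n^*$ of $\widehat B_n$ onto a fixed
closed ball containing all the slopes in $\GG$ satisfies
$\sup_{f\in\GG}\PP_{n,f}\norm{\widehat B_n^*-B}^2=O(\rho_n)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Minimax lower bound]\label{lower}
In the setting of Section~\ref{model}, fix any $K$ satisfying condition
{\rm(K)}, and take $a=0$ and $\mu=0$. There is a constant $c_0>0$ such
that, for every $n$ and every estimator $\widehat B_n$,
\[
 \sup_B\PP_{n,f}\norm{\widehat B_n-B}^2\ge c_0\rho_n ,
\]
the supremum running over the slopes that satisfy condition {\rm(B)}.
\end{theorem}

Theorem~\ref{upper}(i) and Theorem~\ref{lower} contain the two main
theorems of \cite{DPZ}. Part (ii) puts the upper bound on the same footing
as the lower bound, which concerns expected loss. The upper bound theorem
of \cite{DPZ} asserts that a rate-optimal estimator exists. The estimator
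used here differs from theirs, and nothing is claimed about maximum
likelihood.

The ingredients have a history. That least squares with Gaussian
regressors recovers a multiple of the slope goes back to Brillinger
\cite{Br}; see also Li and Duan \cite{LD}. The closest work for
functional data is by Balasubramanian, M\"uller and Sriperumbudur
\cite{BMS}, who use this fact to estimate the direction of the slope when
the link is unknown. Gupta, Sivananthan and Sriperumbudur \cite{GSS}
sharpen those rates by general spectral regularization under source
conditions. Theorem~\ref{upper} requires the multiplier as well as the
direction. In finite dimensions, Erdogdu, Bayati and Dicker \cite{EBD}
rescale least squares to fit generalized linear models, and Chen, Liu and
Mukherjee \cite{CLM} recover the mean and variance of the linear predictor
by inverting a two-dimensional moment map. Lemma~\ref{map} is a version
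of the latter device. It uses a signed standard deviation in place of the
variance, so that the Jacobian is symmetric and positive definite and
$B=0$ is not a boundary case.

Weighting errors by powers of $(K+t)^{-1}$ is standard in the theory of
spectral regularization \cite{CD,BM}, and Hall and Horowitz \cite{HH}
already noted that ridge regression in the linear model needs no spacing
condition. The second half of the proof of Lemma~\ref{cutoff} is an
argument of the Davis--Kahan type \cite{DK}. The lower bound follows
Assouad's method, as in \cite{DPZ}. The contribution here is the
combination of these ideas into a short proof that is uniform over $\GG$.
No result from the papers just cited is assumed.

Section~\ref{upperproof} constructs the estimator, states four lemmas and
proves Theorem~\ref{upper}. Section~\ref{lowerproof} proves
Theorem~\ref{lower}, and Section~\ref{lemmaproof} proves the lemmas.

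\section{Regularity conditions}\label{model}

The exponential family has densities
$dQ_\lambda/dQ_0=\exp(\lambda y-\psi(\lambda))$ for $\lambda\in\RR$.
The mean of $Q_\lambda$ is $\dot\psi(\lambda)$ and its variance is
$\ddot\psi(\lambda)$. As in \cite{DPZ}, the family is nondegenerate, so
$\ddot\psi>0$. The only further assumption on it is the following.
\begin{enumerate}
\item[($\psi$)] There is a constant $G_0>0$ with
$|\dddot\psi(\lambda)|\le G_0\ddot\psi(\lambda)$ for all $\lambda$.
\end{enumerate}
This says that $\log\ddot\psi$ is $G_0$-Lipschitz. Hence, for some
constant $C$,
\begin{equation}\label{growth}
 |\psi(\lambda)|+|\dot\psi(\lambda)|+\ddot\psi(\lambda)
 +|\dddot\psi(\lambda)|\le Ce^{G_0|\lambda|}.
\end{equation}

\begin{definition}
Given $\alpha>1$, $\beta>1/2$ and $R>0$, let $\GG=\GG(R,\alpha,\beta)$
consist of those $f=(K,a,\mu,B)$ with $|a|\le R$ and $\norm\mu\le R$ for
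which:
\begin{enumerate}
\item[(K)] $K=\sum_{k\ge1}\theta_k\,\phi_k\otimes\phi_k$, with orthonormal
$\phi_k$ and $R^{-1}k^{-\alpha}\le\theta_k\le Rk^{-\alpha}$;
\item[(B)] $B=\sum_{k\ge1}b_k\phi_k$, with $|b_k|\le Rk^{-\beta}$.
\end{enumerate}
\end{definition}

\begin{remark}
The set $\ff$ of \cite{DPZ} is defined in the same way, except that
$\beta>(\alpha+3)/2$ and the lower bound on $\theta_k$ is replaced by
$\theta_k-\theta_{k+1}\ge(\alpha/R)k^{-\alpha-1}$. Summing these gaps
gives $\theta_k\ge R^{-1}k^{-\alpha}$, so $\ff\subseteq\GG$.
Theorem~\ref{lower} applies to each covariance allowed in $\ff$, and so
gives the lower bound over $\ff$ whenever that set is nonempty. Condition
($\psi$) is the case $h=0$ of the assumption
$|\dddot\psi(\lambda+h)|\le\ddot\psi(\lambda)G(|h|)$ in \cite{DPZ}.
\end{remark}

From now on $C$ denotes a finite constant that depends only on
$(\psi,R,\alpha,\beta)$ and may change between occurrences. Operators
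carry the operator norm. Put
\[
 Z=X-\mu,\qquad u=a+\inner\mu B,\qquad\sigma=\norm{K^{1/2}B},
\]
so that $\lambda=u+\inner ZB\sim N(u,\sigma^2)$. There is a constant $L$
that bounds $|u|$, $\sigma$ and $\norm B$ throughout $\GG$. Both $B$ and,
almost surely, the $Z_i=X_i-\mu$ lie in the closed span of the $\phi_k$.
The analysis takes place in that space, where $\{\phi_k\}$ is a basis and
$K$ is injective.

\section{Proof of Theorem \ref{upper}}\label{upperproof}

\subsection{Methodology}

Let $\eta$ be standard normal. For all $(v,s)\in\RR^2$ define
\[
 \kappa(v,s)=\PP\,\ddot\psi(v+s\eta),\qquad
 M(v,s)=\bigl(\PP\,\dot\psi(v+s\eta),\ \PP\,\eta\dot\psi(v+s\eta)\bigr).
\]
Integration by parts, justified by \eqref{growth}, gives Stein's identity
\begin{equation}\label{stein}
 \PP\,\eta\dot\psi(v+s\eta)=s\,\kappa(v,s).
\end{equation}
Lemma~\ref{linear} will show that the slope of the linear regression of
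$y$ on $X$ is
\[
 h=\kappa(u,\sigma)B.
\]
Put $\tau=\norm{K^{1/2}h}=\sigma\kappa(u,\sigma)$. Note that
$\kappa(u,\sigma)$, $\norm h$ and $\tau$ are bounded over $\GG$, and that
by \eqref{stein}
\[
 p:=(\PP y,\tau)=M(u,\sigma).
\]
Lemma~\ref{map} will show that $M$ is one-to-one. Define
$\Gamma=1/(\kappa\circ M^{-1})$ on the range $\UU$ of $M$, and $\Gamma=0$
elsewhere. The function $\Gamma$ is determined by $\psi$, and
\begin{equation}\label{identify}
 B=\Gamma(p)\,h.
\end{equation}

The estimator is the sample version of \eqref{identify}. With bars
denoting sample means, let
\[
 \tK=\frac1n\sum_{i\le n}(X_i-\bar X)\otimes(X_i-\bar X),\qquad
 \tg=\frac1n\sum_{i\le n}(y_i-\bar y)(X_i-\bar X).
\]
Set
\[
 m=n^{1/(\alpha+2\beta)},\qquad t=m^{-\alpha},\qquad
 \text{so that}\quad\rho_n=m^{1-2\beta}=m^{1+\alpha}/n.
\]
Write $(\widetilde\theta_k,\widetilde\phi_k)$ for the eigenpairs of $\tK$,
and invert only the eigenvalues that exceed $t$:
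\begin{equation}\label{S}
 S=\sum_{k:\,\widetilde\theta_k>t}\widetilde\theta_k^{-1}\,
 \widetilde\phi_k\otimes\widetilde\phi_k .
\end{equation}
Finally, define
\[
 \widehat h=S\tg,\qquad
 \widehat p=\bigl(\bar y,\norm{\tK^{1/2}\widehat h}\bigr),\qquad
 \widehat B_n=\Gamma(\widehat p)\,\widehat h .
\]

\subsection{Technical lemmas}

The first two lemmas deal with the nonlinearity of the model.

\begin{lemma}\label{linear}
The cross-covariance $g=\PP(yZ)$ equals $Kh$.
\end{lemma}

\begin{lemma}\label{map}
The map $M$ is one-to-one, its range $\UU$ is open, and $\Gamma$ is
continuously differentiable on $\UU$.
\end{lemma}

The third lemma is deterministic. It holds for any nonnegative
self-adjoint compact operator $\tK$, any $t>0$ and any vectors $h$ and
$\tg$.

\begin{lemma}\label{cutoff}
With $S$ as in \eqref{S}, put
\[
 \Delta=\tK-K,\qquad W=(K+t)^{-1},\qquad
 \delta^2=\sum_k\frac{\norm{\Delta\phi_k}^2}{(\theta_k+t)^2}.
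\]
If $\delta\le1/2$, then
\[
 \norm{S\tg-h}\le4\norm{W(\tg-Kh)}+7\delta\norm h
 +\Bigl(\sum_{k:\,\theta_k<2t}\inner h{\phi_k}^2\Bigr)^{1/2}.
\]
\end{lemma}

This bound is only of first order in $\Delta$. It suffices because
$\delta^2$ turns out to be of order at most $\rho_n$. The last lemma
supplies the moments needed to see this.

\begin{lemma}\label{moments}
Uniformly over $\GG$, $\PP y^4\le C$ and, for all nonrandom vectors $x$
and $x'$,
\[
 \PP\inner{\tg-g}x^2\le\frac Cn\inner{Kx}x,\qquad
 \PP\inner{\Delta x}{x'}^2\le\frac Cn\inner{Kx}x\inner{Kx'}{x'}.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{upper} from the lemmas}

All the errors are collected in one random variable,
\[
 T=\delta+\norm{W(\tg-g)}+|\bar y-\PP y|
   +\bigl|\norm{\tK^{1/2}h}-\tau\bigr|+\sqrt{\rho_n}.
\]

\paragraph{Step 1: $\PP T^2\le C\rho_n$.}
Expand in the basis $\{\phi_k\}$ and apply Lemma~\ref{moments}. Since
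$\sum_j\theta_j\le C$,
\[
 \PP\delta^2+\PP\norm{W(\tg-g)}^2
 \le\frac Cn\sum_k\frac{\theta_k}{(\theta_k+t)^2}
 \le\frac Cn\Bigl(\frac mt+\frac1{t^2}\sum_{k>m}Rk^{-\alpha}\Bigr)
 \le\frac{Cm^{1+\alpha}}n=C\rho_n .
\]
The third term of $T$ has mean square at most $C/n\le C\rho_n$. So has the
fourth. Indeed, if $\tau=0$ then $h=0$ and the term vanishes. Otherwise it
is at most $|\inner{\Delta h}h|/\tau$, whose mean square is at most
$C\tau^2/n$ by Lemma~\ref{moments}.

\paragraph{Step 2: the linear regression.}
Suppose $T\le1/2$. By (K), the inequality $\theta_k<2t$ forces
$k>(2R)^{-1/\alpha}m$. Hence, by (B),
\[
 \sum_{k:\,\theta_k<2t}\inner h{\phi_k}^2\le Cm^{1-2\beta}=C\rho_n .
\]
Lemmas~\ref{linear} and~\ref{cutoff} now give
$\norm{\widehat h-h}\le CT$. Also
$\norm{\tK}\le\norm K+\norm{\Delta W}\,\norm{K+t}\le C$, because $\delta$
is the Hilbert--Schmidt norm of $\Delta W$ and $t\le1$. Therefore
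\[
 |\widehat p-p|\le|\bar y-\PP y|+\norm{\tK^{1/2}(\widehat h-h)}
 +\bigl|\norm{\tK^{1/2}h}-\tau\bigr|\le CT .
\]

\paragraph{Step 3: the multiplier.}
For every $f\in\GG$, the point $p$ lies in the compact set $M([-L,L]^2)$.
By Lemma~\ref{map}, for some $r>0$ the closed $r$-neighborhood of that set
lies in $\UU$, and $\Gamma$ and its gradient are bounded there. By Step~2
there is a constant $T_0\in(0,1/2]$, independent of $n$ and $f$, such that
$T\le T_0$ implies $|\widehat p-p|\le r$. On the event $\{T\le T_0\}$,
equality \eqref{identify} and the mean value theorem give
\[
 \norm{\widehat B_n-B}\le\Gamma(\widehat p)\norm{\widehat h-h}
 +|\Gamma(\widehat p)-\Gamma(p)|\,\norm h\le CT .
\]
On the complementary event, $1\le T^2/T_0^2$. In both cases
$\min(1,\norm{\widehat B_n-B}^2)\le CT^2$, and \eqref{risk} follows from
Step~1.

For (i), take $C_\epsilon=2C/\epsilon$ with $C$ from \eqref{risk}, and
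apply Markov's inequality once $n$ is so large that $C_\epsilon\rho_n<1$.
For (ii), projection onto a ball containing $B$ does not increase the
distance to $B$. Thus $\norm{\widehat B_n^*-B}$ is at most the minimum of
$\norm{\widehat B_n-B}$ and the diameter of the ball. \qed

\section{Proof of Theorem \ref{lower}}\label{lowerproof}

Assouad's method (see \cite{Yu}) is applied to a cube centered at zero.
On such a cube Lemma~\ref{linear} gives the Kullback--Leibler divergences
exactly.

Let $N=\lceil m\rceil$, $J=\{N+1,\dots,2N\}$ and $b=R(2N)^{-\beta}$. For
$\omega\in\{-1,1\}^J$, the slope $B_\omega=b\sum_{j\in J}\omega_j\phi_j$
satisfies (B). Write $P_\omega$ for the corresponding law of $(y,X)$. The
variable $\lambda_\omega=\inner X{B_\omega}$ is $N(0,\sigma^2)$ with
$\sigma^2=b^2\sum_{j\in J}\theta_j$, so the expectation of
$\psi(\lambda_\omega)$ does not depend on $\omega$. If $\omega'$ is
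obtained from $\omega$ by changing the $j$th sign, then
\[
 \mathrm{KL}(P_\omega,P_{\omega'})
 =P_\omega\bigl[y\inner X{B_\omega-B_{\omega'}}
   -\psi(\lambda_\omega)+\psi(\lambda_{\omega'})\bigr]
 =2\kappa(0,\sigma)b^2\theta_j\le C_1/n ,
\]
where $C_1$ depends only on $(\psi,R,\alpha,\beta)$.

Let $q$ and $q'$ be densities of $P_\omega^n$ and $P_{\omega'}^n$ with
respect to a common measure. The Cauchy--Schwarz and Jensen inequalities
give the Bretagnolle--Huber bound \cite{BH},
\[
 2\int\min(q,q')\ge\Bigl(\int\sqrt{qq'}\Bigr)^2
 \ge\exp\bigl(-n\,\mathrm{KL}(P_\omega,P_{\omega'})\bigr)\ge e^{-C_1}.
\]
For any estimator put $\widehat b_j=\inner{\widehat B_n}{\phi_j}$. Since
$(x-b)^2+(x+b)^2\ge2b^2$ for all real $x$,
\[
 P_\omega^n(\widehat b_j-b\omega_j)^2
 +P_{\omega'}^n(\widehat b_j-b\omega_j')^2
 \ge2b^2\int\min(q,q')\ge b^2e^{-C_1}.
\]
Average over $\omega$, sum over $j\in J$ and use $N\le2m$ to get
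\[
 \max_\omega P_\omega^n\norm{\widehat B_n-B_\omega}^2
 \ge\tfrac12Nb^2e^{-C_1}\ge c_0\rho_n .
\]
This proves the theorem. \qed

\section{Proof of technical lemmas}\label{lemmaproof}

\subsection{Proof of Lemma \ref{linear}}

If $\sigma=0$ then $B=0$, so $y$ is independent of $Z$ and both sides
vanish. Otherwise $\eta=\inner ZB/\sigma$ is standard normal, and joint
normality gives $\PP(\inner Zx\mid\eta)=\eta\inner{KB}x/\sigma$ for each
vector $x$. Condition first on $X$ and then on $\eta$, and use
\eqref{stein}:
\[
 \inner gx=\PP\,\dot\psi(u+\sigma\eta)\inner Zx
 =\frac{\inner{KB}x}\sigma\,\PP\,\eta\dot\psi(u+\sigma\eta)
 =\kappa(u,\sigma)\inner{KB}x .
\]
The right-hand side is $\inner{Kh}x$. \qed

\subsection{Proof of Lemma \ref{map}}

Bound \eqref{growth} permits differentiation under the expectation, so
$M$ and $\kappa$ are continuously differentiable. The Jacobian matrix
\[
 DM(v,s)=\PP\left[\ddot\psi(v+s\eta)
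 \begin{pmatrix}1&\eta\\ \eta&\eta^2\end{pmatrix}\right]
\]
is positive definite, because
$\PP\,\ddot\psi(v+s\eta)(w_1+w_2\eta)^2>0$ for every nonzero
$w=(w_1,w_2)$. Integrating along a segment gives
$w\cdot(M(z+w)-M(z))>0$ for all $z\in\RR^2$ and $w\ne0$, so $M$ is
one-to-one. By the inverse function theorem, $\UU$ is open and $M^{-1}$ is
continuously differentiable. Since $\kappa>0$, so is $\Gamma$ on $\UU$.
\qed

\subsection{Proof of Lemma \ref{cutoff}}

The operator $W\Delta$ is the adjoint of $\Delta W$, whose
Hilbert--Schmidt norm is $\delta$. Thus $\norm{W\Delta}\le\delta\le1/2$.
Put $A=S(K+t)$. Then $S=AW$ and
\[
 A=S(\tK+t)-AW\Delta .
\]
Definition \eqref{S} shows that $\norm{S(\tK+t)}\le2$. Hence
$\norm A\le2+\norm A/2$, that is, $\norm A\le4$.

Let $\Pi=I-S\tK$. This is the orthogonal projection onto the spectral
subspace of $\tK$ for the interval $[0,t]$. In the identity
\[
 S\tg-h=AW(\tg-Kh)-AW\Delta h-\Pi h,
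\]
the first two terms have norms at most $4\norm{W(\tg-Kh)}$ and
$4\delta\norm h$.

To bound $\Pi h$, apply $\Pi$ to
$\theta_k\phi_k=\tK\phi_k-\Delta\phi_k$. Since $\Pi$ commutes with $\tK$,
and $\tK$ has norm at most $t$ on the range of $\Pi$,
\[
 \theta_k\norm{\Pi\phi_k}\le t\norm{\Pi\phi_k}+\norm{\Delta\phi_k}.
\]
If $\theta_k\ge2t$ then $\theta_k-t\ge(\theta_k+t)/3$, and so
$\norm{\Pi\phi_k}\le3\norm{\Delta\phi_k}/(\theta_k+t)$. With
$h_k=\inner h{\phi_k}$, the Cauchy--Schwarz inequality now gives
\[
 \norm{\Pi h}\le\sum_{k:\,\theta_k\ge2t}|h_k|\,\norm{\Pi\phi_k}
 +\Bigl\|\sum_{k:\,\theta_k<2t}h_k\phi_k\Bigr\|
 \le3\delta\norm h+\Bigl(\sum_{k:\,\theta_k<2t}h_k^2\Bigr)^{1/2}.
\]
Adding the three bounds proves the lemma. \qed

\subsection{Proof of Lemma \ref{moments}}

For fixed $\lambda$, let $\Lambda=1+\max_{|v-\lambda|\le1}|\dot\psi(v)|$.
Then
\[
 Q_\lambda e^{\pm y/\Lambda}
 =\exp\bigl(\psi(\lambda\pm1/\Lambda)-\psi(\lambda)\bigr)\le e .
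\]
The inequality $v^4\le24\cosh v$ and \eqref{growth} give
$Q_\lambda y^4\le24e\Lambda^4\le Ce^{4G_0|\lambda|}$. Averaging over
$\lambda\sim N(u,\sigma^2)$ shows that $\PP y^4\le C$.

Next let $(\xi_i,\zeta_i)$ be independent copies of a pair $(\xi,\zeta)$
of centered variables with finite fourth moments, and put
$V=(\PP\xi^4\,\PP\zeta^4)^{1/2}$. The error of their sample covariance is
\[
 \Bigl(\frac1n\sum_{i\le n}\xi_i\zeta_i-\PP\xi\zeta\Bigr)
 -\bar\xi\,\bar\zeta .
\]
By Cauchy--Schwarz, the first term has mean square at most $V/n$. The
second has mean square at most $3V/n^2$, because
\[
 \PP\bar\xi^{\,4}=n^{-4}\bigl(n\PP\xi^4+3n(n-1)(\PP\xi^2)^2\bigr)
 \le3n^{-2}\PP\xi^4,
\]
and likewise for $\bar\zeta$. The error therefore has mean square at most
$8V/n$.

Take $\xi=\inner Zx$, for which $\PP\xi^4=3\inner{Kx}x^2$. The choices
$\zeta=y-\PP y$ and $\zeta=\inner Z{x'}$ give the two stated bounds. \qed

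\end{document}
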